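\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}
\title[Eigenvalue asymptotics for a Helson matrix]
{An elementary proof of the eigenvalue asymptotics for a Helson matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha>0$ and let $a(j)=(\sqrt j\log j(\log\log j)^\alpha)^{-1}$ for large $j$.
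Miheisi and Pushnitski proved that the matrix $\{a(jk)\}_{j,k\geq1}$ is compact,
that its positive eigenvalues behave as $\varkappa(\alpha)n^{-\alpha}$, and that
its negative eigenvalues are $O(n^{-\alpha-1})$. We give a short self-contained
proof, which works directly with the matrix and uses traces of powers and Taylor
polynomials. It also shows that there are only finitely many negative eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Hankel and Helson matrices}
The entries of a \emph{Hankel matrix} $\{b(j+k)\}_{j,k\geq0}$ are determined by the
sum of the indices. Replacing the sum by the product, one arrives at a
\emph{Helson matrix}
$$
M(a)=\{a(jk)\}_{j,k=1}^\infty\quad\text{in }\ell^2(\bbN).
$$
In each class there is a basic example which is bounded but not compact: the Hilbert
matrix, with $b(j)=1/(j+1)$, and its multiplicative version \cite{BPSSV}, with
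$a(j)=1/(\sqrt j\log j)$ and indices starting from $2$.

A slowly decaying extra factor makes these examples compact. Pushnitski and Yafaev
\cite{PY1} showed that for $b(j)=j^{-1}(\log j)^{-\alpha}$, $\alpha>0$, the $n$'th
positive eigenvalue of the Hankel matrix is asymptotic to $\varkappa(\alpha)n^{-\alpha}$,
where
\begin{equation}
\varkappa(\alpha)=2^{-\alpha}\pi^{1-2\alpha}B(\tfrac1{2\alpha},\tfrac12)^\alpha
\label{a1}
\end{equation}
and $B$ is Euler's Beta function. Miheisi and Pushnitski \cite{MP} found the
counterpart of this result for Helson matrices. Our purpose is to give a simpler
proof of their theorem.

\subsection{Main result}
Fix $\alpha>0$ and define the positive decreasing functions
$$
\bb(x)=x^{-1}(\log x)^{-\alpha},\quad x>1;
\qquad
\ba(t)=t^{-1/2}\bb(\log t),\quad t>e.
$$
If $T$ is compact and self-adjoint, $\lambda_n^\pm(T)$ stands for the $n$'th largest
positive eigenvalue of $\pm T$, counting multiplicities, and for zero if there is no
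such eigenvalue.

\begin{theorem}\label{thm.a}
Let $j_0\geq3$, and let $a$ be a real sequence such that
$$
a(j)=\ba(j)=\frac1{\sqrt j\,\log j\,(\log\log j)^\alpha},\quad j\geq j_0.
$$
Then $M(a)$ is compact and
\begin{equation}
\lambda_n^+(M(a))=\varkappa(\alpha)n^{-\alpha}+o(n^{-\alpha}),\quad n\to\infty.
\label{a2}
\end{equation}
Moreover, $M(a)$ has fewer than $\sqrt{j_0}$ negative eigenvalues. In particular,
$\lambda_n^-(M(a))=O(n^{-\alpha-1})$.
\end{theorem}

This is \cite[Theorem~1.1]{MP}, except that the finiteness of the negative spectrum
is not asserted there.

\subsection{The strategy of the proof}
For real $L\geq1$, let $N_L$ be the smallest integer with $\log\log N_L\geq L$, and
let $A_L$ be the matrix in $\ell^2(\bbN)$ with the entries
$$
(A_L)_{jk}=
\begin{cases}
\ba(jk), & j,k\geq N_L,\\
0, & \text{otherwise.}
\end{cases}
$$
Put $A=A_1$. In Section~\ref{sec.b} we check that $M(a)-A$ has finite rank, and we
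settle compactness and the negative spectrum. We then write
$$
A=A_L+(A-A_L).
$$
To count the eigenvalues above $\eps$, we take $L$ to be a small multiple of
$\eps^{-1/\alpha}$.

The first term is treated in Section~\ref{sec.c}. Since $\ba$ is monotone, the sum
defining $\Tr A_L^m$ lies between two integrals, whose asymptotics follows by
monotone convergence. These traces determine the distribution of the eigenvalues of
$A_L$.

The second term is treated in Section~\ref{sec.d}. It is supported on the first
$N_L-1$ rows and columns. We sort the rows into at most $L$ groups, and on each
group we replace $\bb$ by a Taylor polynomial. This shows that $A-A_L$ makes a
small contribution to the count. The two terms are put together in
Section~\ref{sec.e}.

\subsection{Relation to earlier work}
The only earlier proof known to us is that of \cite{MP}. There $a$ is split into a
model sequence, given by a Laplace transform, and a remainder. The model is reduced
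to an integral Hankel operator and then to a result of \cite{PY1}, which rests on the
Birman--Solomyak asymptotics for pseudodifferential operators. The remainder is
controlled by Peller's description of Hankel operators in Schatten classes, the
Plancherel--P\'olya inequality, real interpolation and the estimates of \cite{PY2}.
None of these tools is used below. On the other hand, we do not recover the general
comparison theorems for Helson matrices and integral operators proved in \cite{MP}.

The individual techniques that we use are classical. Deducing positivity from a
Laplace representation is standard for Helson matrices \cite{PP,CSS}, and \cite{MP}
applies it to the model sequence. Our observation is that $\ba$ itself has such a
representation, with a Volterra function (see \cite{GM}) as the density, so that no
remainder arises. Section~\ref{sec.c} follows the method of moments of Kac, Murdock
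and Szeg\H{o} \cite{KMS}; a close precedent for its result is Widom's formula
\cite{Widom} for the eigenvalue distribution of finite sections of the Hilbert
matrix. Piecewise polynomial approximation, used in Section~\ref{sec.d}, is a
well-known way to estimate singular values, see \cite{BS77}. The formula
\eqref{e1} for $\varkappa(\alpha)$ appears in \cite{PY1}.

\subsection{Notation: counting functions}
For a compact self-adjoint $T$ and $\eps\geq0$, let $n_+(\eps;T)$ be the number of
eigenvalues of $T$ greater than $\eps$. We use the variational principle (see e.g.\
\cite[Chapter~9]{BSbook}) in the following form:
\emph{$n_+(\eps;T)$ is the smallest codimension of a closed subspace on which
$(Tu,u)\leq\eps\norm{u}^2$.} It immediately gives
\begin{align}
n_+(\eps_1+\eps_2;T_1+T_2)&\leq n_+(\eps_1;T_1)+n_+(\eps_2;T_2),
\label{a3}\\
n_+(\eps;QTQ)&\leq n_+(\eps;T),
\label{a4}
\end{align}
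where $Q$ is any orthogonal projection. By \eqref{a3} with $\eps_2=0$, a perturbation
of rank $r$ changes $n_+(\eps;T)$ by at most $r$.

\section{$M(a)$ is compact and non-negative up to finite rank}\label{sec.b}

\subsection{Overview}
The aim of this section is the following statement.

\begin{theorem}\label{thm.b}
Let $a$ be as in Theorem~\ref{thm.a} and let $L\geq1$.
\begin{enumerate}
\item[(i)] $M(a)$ and $A_L$ are compact, $M(a)-A_L$ has finite rank, and
$\norm{A_L}\leq\pi L^{-\alpha}$.
\item[(ii)] $A_L\geq0$, and $M(a)$ has fewer than $\sqrt{j_0}$ negative eigenvalues.
\end{enumerate}
\end{theorem}

\subsection{Compactness}
We need the multiplicative Hilbert inequality \cite{BPSSV}, and we recall its proof.

\begin{lemma}\label{lma.b}
Let $E$ be a matrix whose first row and column vanish, and suppose that
$\abs{E_{jk}}\leq c\,(jk)^{-1/2}/\log(jk)$ for $j,k\geq2$. Then $\norm{E}\leq\pi c$.
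\end{lemma}

\begin{proof}
Put $p_k=(k\log k)^{-1/2}$. Comparing the sum with an integral, for $j\geq2$ we get
$$
\sum_{k=2}^\infty\frac{p_k}{\sqrt{jk}\,\log(jk)}
\leq\frac1{\sqrt j}\int_0^\infty\frac{dy}{\sqrt y\,(\log j+y)}=\pi p_j.
$$
Thus $\sum_k\abs{E_{jk}}p_k\leq\pi cp_j$ and $\sum_j\abs{E_{jk}}p_j\leq\pi cp_k$, and
the Schur test applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.b}(i)]
If $j,k\geq N_L$, then $\log\log(jk)\geq L$, so Lemma~\ref{lma.b} gives
$\norm{A_L}\leq\pi L^{-\alpha}$. The matrix $M(a)-A_L$ is supported on finitely many
rows and columns. These are square summable, because $\sum_{k\geq2}k^{-1}(\log k)^{-2}$
converges. Hence $M(a)-A_L$ is a bounded operator of finite rank. As $L\to\infty$,
these operators converge in norm to $M(a)$. So $M(a)$ is compact, and so is each $A_L$.
\end{proof}

\subsection{Positivity}
\begin{proof}[Proof of Theorem~\ref{thm.b}(ii)]
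For $x>1$, two applications of Euler's Gamma integral give
$$
\bb(x)=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}x^{-1-s}\,ds
=\int_0^\infty e^{-\lambda x}w(\lambda)\,d\lambda,
$$
where
$$
w(\lambda)=\frac1{\Gamma(\alpha)}\int_0^\infty
\frac{s^{\alpha-1}\lambda^s}{\Gamma(1+s)}\,ds\geq0.
$$
If $j,k\geq2$, we may take $x=\log(jk)$. So for every finitely supported sequence $u$,
$$
\sum_{j,k\geq2}\ba(jk)u_j\overline{u_k}
=\int_0^\infty\biggl|\sum_{j\geq2}u_jj^{-\frac12-\lambda}\biggr|^2w(\lambda)\,d\lambda\geq0.
$$
By continuity, $A_L\geq0$, and $(M(a)u,u)\geq0$ for all $u\in\ell^2(\bbN)$ such that
$u_j=0$ for $j<\sqrt{j_0}$. Such $u$ form a subspace of codimension less than
$\sqrt{j_0}$, whence $n_+(0;-M(a))<\sqrt{j_0}$.
\end{proof}

\section{The distribution of the eigenvalues of $A_L$}\label{sec.c}

\subsection{Overview}
We will use the standard Fourier pair
$$
h(x)=\frac1{2\cosh(x/2)},\qquad
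g(\xi)=\int_\bbR h(x)e^{-ix\xi}\,dx=\frac{\pi}{\cosh(\pi\xi)},
$$
and the notation $t_+=\max\{t,0\}$.

\begin{theorem}\label{thm.c}
For every $s>0$,
$$
\lim_{L\to\infty}L^{-1}n_+(sL^{-\alpha};A_L)
=\frac1{2\pi}\int_\bbR\bigl((g(\xi)/s)^{1/\alpha}-1\bigr)_+\,d\xi.
$$
\end{theorem}

\subsection{Traces of powers}
\begin{lemma}\label{lma.c}
For every integer $m\geq2$ with $m\alpha>1$,
\begin{equation}
\lim_{L\to\infty}L^{m\alpha-1}\Tr A_L^m
=\frac1{2\pi}\int_\bbR\int_1^\infty\bigl(v^{-\alpha}g(\xi)\bigr)^m\,dv\,d\xi.
\label{c1}
\end{equation}
\end{lemma}

\begin{proof}
All products below are over $i=1,\dots,m$, and the index $m+1$ is identified with $1$.

\emph{Step 1:} The trace of the non-negative operator $A_L^m$ is the sum of its
diagonal entries:
$$
\Tr A_L^m=\sum_{j_1,\dots,j_m\geq N_L}\prod\ba(j_ij_{i+1}).
$$
The summand decreases in each variable. Also, for $L\geq2$ both $N_L-1$ and $N_L$ lie
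between $\exp(e^{L-1})$ and $\exp(e^{L+1})$. Hence
\begin{equation}
I(L+1)\leq\Tr A_L^m\leq I(L-1),\qquad
I(L)=\int_{(\exp(e^L),\infty)^m}\prod\ba(t_it_{i+1})\,dt.
\label{c2}
\end{equation}
Substitute $t_i=\exp(e^{x_i})$. Since $e^{(x+x')/2}/(e^x+e^{x'})=h(x-x')$, we find
$$
I(L)=\int_{(L,\infty)^m}\prod
\frac{h(x_i-x_{i+1})}{\bigl(\log(e^{x_i}+e^{x_{i+1}})\bigr)^{\alpha}}\,dx.
$$

\emph{Step 2:} Put $y_i=x_i-x_1$, so that $y_1=0$. For fixed $y=(y_2,\dots,y_m)$,
replace $x_1$ by the variable
$$
v=L^{-1}\min_l x_l=L^{-1}(x_1+\min_l y_l).
$$
The domain becomes $\{v>1,\ y\in\bbR^{m-1}\}$, and $dx=L\,dv\,dy$. Furthermore,
$\log(e^{x_i}+e^{x_{i+1}})=Lv+d_i(y)$, where
$d_i(y)=\log(e^{y_i}+e^{y_{i+1}})-\min_l y_l$ is positive and independent of $L$. Thus
$$
L^{m\alpha-1}I(L)=\int_{\bbR^{m-1}}\int_1^\infty\prod
\frac{h(y_i-y_{i+1})}{(v+d_i(y)/L)^{\alpha}}\,dv\,dy.
$$
By monotone convergence, as $L\to\infty$ this tends to the product of
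$\int_1^\infty v^{-m\alpha}dv$ and
$$
\int_{\bbR^{m-1}}\prod h(y_i-y_{i+1})\,dy
=(\underbrace{h*\dots*h}_{m})(0)=\frac1{2\pi}\int_\bbR g(\xi)^m\,d\xi.
$$
Together with \eqref{c2}, this gives \eqref{c1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.c}}
Let $\mu_L$ be the measure which places the mass $1/L$ at each positive eigenvalue of
$L^\alpha A_L$, counting multiplicities. Let $\mu$ be the image of the measure
$(2\pi)^{-1}dv\,d\xi$ on $(1,\infty)\times\bbR$ under the map
$(v,\xi)\mapsto v^{-\alpha}g(\xi)$. Both are concentrated on $(0,\pi]$ (for $\mu_L$,
by Theorem~\ref{thm.b}), and $\mu$ has no atoms.

Fix an integer $m_0\geq2$ with $m_0\alpha>1$. Since $A_L\geq0$, Lemma~\ref{lma.c} says
that every moment of $t^{m_0}d\mu_L(t)$ converges to the corresponding moment of the
finite measure $t^{m_0}d\mu(t)$. By the Weierstrass approximation theorem, these
measures converge weakly on $[0,\pi]$. The function equal to $t^{-m_0}$ for $t>s$ and
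to zero for $t\leq s$ is bounded, and it is continuous except at $s$, which is not an
atom of $\mu$. Integrating it, we get
$$
L^{-1}n_+(sL^{-\alpha};A_L)=\mu_L((s,\infty))\to\mu((s,\infty)).
$$
Finally, $v^{-\alpha}g(\xi)>s$ means that $v<(g(\xi)/s)^{1/\alpha}$, so
$\mu((s,\infty))$ is the integral in the statement.
\qed

\section{$A-A_L$ has few large eigenvalues}\label{sec.d}

\subsection{Overview}
In this section $C_0$, $C_1$, $C_2$ are positive constants depending only on $\alpha$.

\begin{theorem}\label{thm.d}
For all $L\geq1$ and $0<\tau<1$,
$$
n_+(C_1\tau L^{-\alpha};A-A_L)\leq C_2L\bigl(1+\log(1/\tau)\bigr).
$$
\end{theorem}

\subsection{Approximation by polynomials}
\begin{lemma}\label{lma.d}
For any $r,m\in\bbN$ and $y>0$, there is a polynomial $p$ of degree less than $m$
such that
$$
\abs{\bb(x+y)-p(x)}\leq C_0\frac{(2/3)^m\,r^{-\alpha}}{x+y},
\qquad e^r\leq x\leq e^{r+1}.
$$
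\end{lemma}

\begin{proof}
The function $\bb$ extends analytically to the half-plane $\Re z>1$. There
$\abs{\bb(z)}\leq\bb(\Re z)$, because $\abs{\log z}\geq\log\abs z\geq\log\Re z$. Put
$\rho=e^r>2$. In the disc $\abs{z-2\rho}\leq3\rho/2$, the function $\bb(z+y)$ is
therefore analytic and bounded by $\bb(\rho/2+y)$. Let $p$ be its Taylor polynomial
of order $m-1$ at $2\rho$. For $\rho\leq x\leq e\rho$ we have $\abs{x-2\rho}\leq\rho$,
so Cauchy's estimates give
$$
\abs{\bb(x+y)-p(x)}\leq\bb(\rho/2+y)\sum_{i\geq m}(2/3)^i=3(2/3)^m\bb(\rho/2+y).
$$
Since $\rho/2+y\geq(x+y)/6$ and $\log(\rho/2+y)\geq r-\log2\geq r/4$, the claim holds
with $C_0=18\cdot4^\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.d}}
Let $P$ be the orthogonal projection onto the coordinates $j<N_L$, so that
$A_L=(I-P)A(I-P)$. The non-zero rows of $PA$ are those with $1\leq\log\log j<L$. For
each integer $1\leq r\leq L$, let $J_r$ be the set of such $j$ with
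$r\leq\log\log j<r+1$, and let $m_r$ be the smallest positive integer satisfying
$$
(2/3)^{m_r}r^{-\alpha}\leq\tau L^{-\alpha}.
$$
Then $m_r\leq1+3\log(1/\tau)+3\alpha\log(L/r)$. As
$\sum_{1\leq r\leq L}\log(L/r)\leq\int_0^L\log(L/t)\,dt=L$, we obtain
\begin{equation}
\sum_{1\leq r\leq L}m_r\leq L\bigl(1+3\alpha+3\log(1/\tau)\bigr).
\label{d1}
\end{equation}

Let $p_{r,k}$ be the polynomial of Lemma~\ref{lma.d} for $m=m_r$ and $y=\log k$.
Define the matrix $F$ by
$$
F_{jk}=(jk)^{-1/2}p_{r,k}(\log j),\qquad j\in J_r,\quad k\geq N_1,
$$
with all other entries zero. By Lemma~\ref{lma.d} with $x=\log j$, the matrix
$E=PA-F$ satisfies the hypothesis of Lemma~\ref{lma.b} with $c=C_0\tau L^{-\alpha}$.
Hence $\norm{E}\leq\pi C_0\tau L^{-\alpha}$, and in particular $F$ is bounded. The
restriction of any column of $F$ to $J_r$ is a linear combination of the $m_r$ vectors
$\{j^{-1/2}(\log j)^i\}_{j\in J_r}$, $0\leq i<m_r$. Thus $\rank F\leq\sum_r m_r$.

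Now $A-A_L=PA+AP-PAP$ and $PAP\geq0$. So for $u\in\Ker F$,
$$
((A-A_L)u,u)\leq2\Re(PAu,u)=2\Re(Eu,u)\leq2\pi C_0\tau L^{-\alpha}\norm{u}^2.
$$
The codimension of $\Ker F$ equals $\rank F$. The variational principle and \eqref{d1}
yield the theorem with $C_1=2\pi C_0$ and $C_2=3+3\alpha$.
\qed

\section{Proof of Theorem~\ref{thm.a}}\label{sec.e}

Compactness and the statement on negative eigenvalues are contained in
Theorem~\ref{thm.b}. It remains to prove \eqref{a2}.

1) For $s>0$ put
$$
\Phi(s)=\frac1{2\pi}\int_\bbR\bigl(g(\xi)^{1/\alpha}-s^{1/\alpha}\bigr)_+\,d\xi.
$$
By monotone convergence and the substitution $u=(\cosh\pi\xi)^{-2}$,
\begin{equation}
\lim_{s\to0}\Phi(s)=\frac1{2\pi}\int_\bbR g(\xi)^{1/\alpha}\,d\xi
=\frac{\pi^{1/\alpha}}{2\pi^2}B(\tfrac1{2\alpha},\tfrac12)=\varkappa(\alpha)^{1/\alpha}.
\label{e1}
\end{equation}

2) Fix $0<s<1$, and for $0<\eps<s$ take $L=(s/\eps)^{1/\alpha}$. Then
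$\eps=sL^{-\alpha}$, and Theorem~\ref{thm.c} reads
$$
\lim_{\eps\to0}\eps^{1/\alpha}n_+(\eps;A_L)=\Phi(s).
$$
By \eqref{a4}, we have $n_+(\eps;A)\geq n_+(\eps;A_L)$. By \eqref{a3} and
Theorem~\ref{thm.d} with $\tau=s^2$,
$$
n_+((1+C_1s)\eps;A)\leq n_+(\eps;A_L)+C_2L\bigl(1+2\log(1/s)\bigr).
$$
Multiply both inequalities by $\eps^{1/\alpha}=s^{1/\alpha}/L$ and let $\eps\to0$:
\begin{align*}
\liminf_{\eps\to0}\eps^{1/\alpha}n_+(\eps;A)&\geq\Phi(s),\\
\limsup_{\eps\to0}\eps^{1/\alpha}n_+(\eps;A)
&\leq(1+C_1s)^{1/\alpha}\Bigl(\Phi(s)+C_2s^{1/\alpha}\bigl(1+2\log(1/s)\bigr)\Bigr).
\end{align*}
By \eqref{e1}, both right-hand sides tend to $\varkappa(\alpha)^{1/\alpha}$ as $s\to0$.

3) Since $M(a)-A$ has finite rank, we conclude that
$$
\lim_{\eps\to0}\eps^{1/\alpha}n_+(\eps;M(a))=\varkappa(\alpha)^{1/\alpha}.
$$
Taking $\eps=cn^{-\alpha}$, we see that for all large $n$ we have
$\lambda_n^+(M(a))\leq cn^{-\alpha}$ if $c>\varkappa(\alpha)$, and
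$\lambda_n^+(M(a))>cn^{-\alpha}$ if $0<c<\varkappa(\alpha)$. This is \eqref{a2}.
\qed

\end{document}
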